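\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}

\title{Smith inequalities for Hochschild homology\\ without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
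  We prove a Smith inequality for the Hochschild homology of every
  smooth differential graded algebra over the integers, or over a
  ramified $p$-adic ring. For each power $q$ of a prime $p$, the
  mod-$p$ Hochschild homology of the $q$-th tensor power of a finite
  bimodule is at least as large as the rational Hochschild homology of
  the bimodule. No formality or torsion-freeness hypothesis is needed.

  When $q=p$ the inequality also counts all torsion above an explicit
  exponent that does not depend on the bimodule, and then it is enough
  for the algebra to be defined modulo a sufficiently high power of
  $p$. For this we show that topological Hochschild homology splits up
  to a bounded isogeny, for all coefficient bimodules at once.
\end{abstract}

\section{Introduction}

\subsection*{Hochschild homology and Smith theory}

Let $A$ be a differential graded algebra and $M$ an $A$-bimodule, and
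write $M^{(n)}$ for the $n$-fold derived tensor power
$M\otimes_A\dots\otimes_A M$. The Hochschild complex $\HH(A;M^{(n)})$
has an action of the cyclic group $C_n$, and $\HH(A;M)$ plays the role
of the chains on the fixed set. Smith theory then suggests that, in
characteristic $p$, the total dimension of $\HH_*(A;M^{(p)})$ should be
at least that of $\HH_*(A;M)$.

Lipshitz and Treumann proved this over $\mb F_2$ for algebras that are
smooth, proper, and \emph{$\pi$-formal}, with applications to Heegaard
Floer homology \cite{LT}. Lawson computed the abutment of their
spectral sequence at every prime: it is obtained from $\THH_*(A;M)$ by
inverting the B\"okstedt class $u$. This gives the inequality when
$\THH_*(A;M)$ has no $u$-torsion \cite[Theorems 1.1 and 1.2]{Lawson}.
Either hypothesis has to be verified before the inequality can be
used. Our first result says that, for an algebra defined in mixed
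characteristic, the part of Hochschild homology that is visible in
characteristic zero satisfies the inequality with no such hypothesis.

\begin{thm}
  \label{thm:rank}
  Let $R$ be a noetherian commutative ring, and let
  $\mathfrak p_0\subset\mathfrak p$ be primes whose residue fields $K$
  and $k$ have characteristics $0$ and $p$. Suppose that $A$ is a
  homologically smooth differential graded $R$-algebra and that $M$ is
  an $A$-bimodule which is perfect over $R$. Then for every power $q$
  of $p$,
  \[
    \dim_k \HH_*(A_k;M_k^{(q)})\ \geq\ \dim_K \HH_*(A_K;M_K).
  \]
\end{thm}

There is no restriction on the prime, the ramification, or the
dimension of $A$. Note that the case $q=p^n$ does not follow by
repeating the case $q=p$, because the two sides are computed in
different characteristics.

\subsection*{Torsion}

For $q=p$ we can also account for most of the torsion. Let $\oO$ be a
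complete discrete valuation ring of characteristic $0$ with perfect
residue field $k$ of characteristic $p$. Choose a uniformizer $\varpi$
and a generator $\delta$ of the different of $\oO$ over the Witt
vectors $W=W(k)$. We put $\oO_L=\oO/\varpi^L$ and, for $d\geq0$,
\[
  N_d=\lfloor d/2\rfloor!\,\lceil d/2\rceil!\,\delta^d.
\]

\begin{thm}
  \label{thm:torsion}
  Let $L$ be an integer greater than the $\varpi$-adic valuation of
  $N_d$. Suppose that $A$ is a smooth and proper differential graded
  $\oO_L$-algebra which lifts to $\oO_{L+1}$, and that its Hochschild
  cohomology $\HH^i(A)$ vanishes for $i>d$. Then for every
  $A$-bimodule $M$ which is perfect over $\oO_L$,
  \[
    \dim_k\HH_*(A_k;M_k^{(p)})\ \geq\ \dim_k\varpi^{L-1}\HH_*(A;M).
  \]
\end{thm}

The right-hand side is the number of summands of $\HH_*(A;M)$ that are
isomorphic to $\oO_L$. Over the integers the theorem reads as follows.

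\begin{cor}
  \label{cor:integers}
  Suppose that $A$ is smooth and proper over $\mb Z$, that
  $\HH^i(A)=0$ for $i>d$, and that $M$ is a bimodule which is perfect
  over $\mb Z$. Let $a$ be the rank of $\HH_*(A;M)$, and let $b$ be
  the number of its cyclic summands $\mb Z/p^e$ for which $p^e$ does
  not divide $\lfloor d/2\rfloor!\,\lceil d/2\rceil!$. Then
  \[
    \dim_{\mb F_p}\HH_*(A_{\mb F_p};M_{\mb F_p}^{(p)})\ \geq\ a+2b.
  \]
\end{cor}

If $b$ counted every $p$-primary summand, then $a+2b$ would be the
dimension of $\HH_*(A_{\mb F_p};M_{\mb F_p})$. The only classes that
can violate the Smith inequality are therefore torsion classes of
bounded order, and the bound is the same for all $M$. The source of
this uniformity is the following substitute for formality.

\begin{thm}
  \label{thm:isogeny}
  Let $C$ be the $p$-completion of $\THH(\oO)$. Suppose that $A$ is a
  differential graded $\oO$-algebra whose homology is bounded below,
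  and that $\HH^i(A)=0$ for $i>d$. Then there are maps of $C$-modules
  \[
    \HH(A;M)\otimes_{\oO}C\to\THH(A;M)\otimes_{\THH(\oO)}C
    \to\HH(A;M)\otimes_{\oO}C,
  \]
  natural in the bimodule $M$, whose composite is multiplication by
  $N_d$.
\end{thm}

These results stop short of the mod-$p$ inequality for an arbitrary
smooth algebra over $k$. We need a lift beyond $k$, we treat torsion
only for $q=p$, and we do not show that $N_d$ is optimal. Our algebras
are also $\mb Z$-graded, and we make no new claim about Heegaard Floer
homology.

\subsection*{Mixed characteristic and the Tate diagonal}

Lawson shows that there is no $\mb F_p$-linear Tate diagonal for
Hochschild homology compatible with the one for spectra
\cite[\S12]{Lawson}. We do not construct one. Instead we use the
spectral diagonal to show that the Tate construction on
$\HH(A_k;M_k^{(q)})$ is the special fiber of a $2$-periodic perfect
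module over $W[[z]]$, which has another fiber determined by
$\HH(A_K;M_K)$. Theorem~\ref{thm:rank} is then a semicontinuity
statement.

This strategy is modeled on the inequalities of Bhatt--Morrow--Scholze
in integral $p$-adic Hodge theory \cite{BMS1}, and it uses their
construction of Breuil--Kisin modules from topological Hochschild
homology \cite[\S11]{BMS2}. Matsumoto has carried out that construction
for smooth and proper categories, which is the case $M=A$
\cite{Matsumoto}. With general coefficients there is no circle action,
and Frobenius relates the modules belonging to consecutive powers of
$M$. In topology, bounds for the rational homology of the fixed points
of a cyclic $p$-group in terms of a periodic theory occur in the
chromatic Smith theory of Kuhn--Lloyd \cite{KL}.

The hypotheses of Theorem~\ref{thm:torsion} for $L=1$ and $\oO=W$, a
lift to $W_2(k)$ and a bound on dimension in terms of $p$, are of the
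kind used by Kaledin and Mathew to prove Hodge-to-de Rham degeneration
\cite{Kaledin,Mathew}. The way we use the lift in
\S\ref{sec:truncated} extends an idea of Mathew. Factorials like those
in $N_d$ arise in the commutative theory from the Sen operator of
Bhatt--Lurie \cite[\S4.9]{BL}, whose topological form was studied by
Devalapurkar \cite{Dev}. Here they come directly from the homotopy
groups of $C$.

\section{Finite bimodules}

All tensor products are derived, and gradings are homological. We
identify differential graded algebras and modules over a commutative
ring $R$ with algebras and modules over its Eilenberg--Mac Lane
spectrum, as in \cite[\S2]{Lawson}. For an $R$-algebra $A$, a bimodule
is a module over $A^e=A\otimes_RA^{op}$, and
\[
  \HH(A;M)=M\otimes_{A^e}A,\qquad
  \HH^i(A)=\pi_{-i}\Hom_{A^e}(A,A).
\]
In contrast, $\THH(A;M)$ is formed over the sphere $\mb S$. We write
$X/x$ for the cofiber of multiplication by $x$, and $\pi_\bullet X$
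for $\pi_0X\oplus\pi_1X$.

The spectrum $\THH(A;M)$ is a module over $\THH(R)$. For a commutative
$R$-algebra $R'$, comparing cyclic bar constructions in each simplicial
degree gives
\begin{equation}
  \label{eq:basechange}
  \begin{aligned}
    \THH(A;M)\otimes_{\THH(R)}\THH(R')&\simeq\THH(A_{R'};M_{R'}),\\
    \THH(A;M)\otimes_{\THH(R)}R'&\simeq\HH(A_{R'};M_{R'}).
  \end{aligned}
\end{equation}
With coefficients in $M^{(n)}$, these equivalences are
$C_n$-equivariant.

\begin{defn}
  An $A$-bimodule is \emph{finite} if it lies in the thick subcategory
  generated by the bimodules $P\otimes_RA$, where $P$ is a left
  $A$-module which is perfect over $R$.
\end{defn}

\begin{lem}
  \label{lem:finite}
  Finite bimodules are preserved by base change and by tensor product
  over $A$. If $M$ is finite, then $\THH(A;M)$ is a perfect
  $\THH(R)$-module. If $A$ is smooth, then every bimodule which is
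  perfect over $R$ is finite.
\end{lem}

\begin{proof}
  The first two assertions can be checked on generators. Base change
  is clear, and we have
  \[
    (P\otimes_RA)\otimes_A(P'\otimes_RA)\simeq(P\otimes_RP')\otimes_RA.
  \]
  Cyclic invariance gives
  \begin{equation}
    \label{eq:induced}
    \THH(A;P\otimes_RA)\simeq\THH(R;P)\simeq P\otimes_R\THH(R)
  \end{equation}
  for any left $A$-module $P$. If $A$ is smooth, then $A$ is in the
  thick subcategory generated by $A\otimes_RA$. Applying
  $M\otimes_A(-)$ puts $M$ in the one generated by $M\otimes_RA$.
\end{proof}

We will use the main theorem of \cite{Lawson} in the following form.
Here $R^{tC_p}$ is a $\THH(R)$-algebra through the cyclotomic Frobenius
$\THH(R)\to\THH(R)^{tC_p}$ followed by the augmentation.

\begin{thm}[{\cite[Theorem 1.3 and \S13]{Lawson}}]
  \label{thm:lawson}
  If $M$ is finite, the Tate diagonal induces an equivalence
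  \[
    \THH(A;M)\otimes_{\THH(R)}R^{tC_p}\to\HH(A;M^{(p)})^{tC_p}.
  \]
  If $R$ is a perfect field $k$ of characteristic $p$, then
  $\THH_*(k)=k[u]$ with $|u|=2$, and $\pi_*k^{tC_p}$ is a free
  $k[u^{\pm1}]$-module on one even and one odd generator.
\end{thm}

All of our inequalities will be lower bounds for a Tate construction.
They are converted to statements about homology by the usual estimate.

\begin{lem}
  \label{lem:tatebound}
  Let $V$ be a complex with finite-dimensional total homology over a
  field $k$, with an action of a finite cyclic group $G$. Then
  $\dim_k\pi_iV^{tG}\leq\dim_kH_*V$ for all $i$.
\end{lem}

\begin{proof}
  Each group $\tH^s(G;H_tV)$ is a subquotient of $H_tV$. The Tate
  spectral sequence has finitely many nonzero rows, and each row
  contributes one such group to a given total degree.
\end{proof}

\section{Discrete valuation rings}

From now on $\oO$, $\varpi$, $k$, $W$, and $\delta$ are as in the
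introduction, and $K$ is the fraction field of $\oO$. In this section
we collect the three known results about $\oO$ that we need. Recall
that $C$ is the $p$-completion of $\THH(\oO)$; it is an augmented
commutative $\oO$-algebra.

\begin{thm}[{\cite{LM}, \cite[\S4]{KN}}]
  \label{thm:LM}
  We have $\pi_0C=\oO$ and $\pi_{2j-1}C\cong\oO/j\delta$ for $j\geq1$.
  The remaining homotopy groups of $C$ vanish.
\end{thm}

Let $\mb S[z]$ be the spherical monoid ring of $\mb N$, mapping to
$\oO$ by $z\mapsto\varpi$, and let $B$ be the $p$-completion of
\[
  \THH(\oO)\otimes_{\THH(\mb S[z])}\mb S[z].
\]
There are $S^1$-equivariant maps of commutative ring spectra
$\THH(\oO)\to C\to B\to\oO$. Since $\oO\otimes_{\mb S[z]}\mb S=k$, we
have $B\otimes_{\oO}k\simeq\THH(k)$.

Put $\fS=W[[z]]$. Let $\varphi$ be the endomorphism of $\fS$ which is
the Frobenius on $W$ and sends $z$ to $z^p$, and let $E\in W[z]$ be the
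monic Eisenstein polynomial of $\varpi$.

\begin{thm}[{\cite[11.5, 11.10]{BMS2}}]
  \label{thm:BMS}
  The map $\THH(\oO)\to B$ is a map of commutative cyclotomic ring
  spectra. There are classes $u$ and $v$ of degrees $2$ and $-2$ such
  that
  \begin{align*}
    \pi_*B&=\oO[u],& \pi_*B^{hS^1}&=\fS[u,v]/(uv-E),\\
    \pi_*B^{tS^1}&=\fS[v^{\pm1}],&
    \pi_*B^{tC_p}&=(\fS/\varphi(E))[v^{\pm1}].
  \end{align*}
  The canonical map $B^{hS^1}\to B^{tS^1}$ inverts $v$. The Frobenius
  \[
    \varphi\co B^{hS^1}\to(B^{tC_p})^{h(S^1/C_p)}\simeq B^{tS^1}
  \]
  is $\varphi$ on $\fS$ and sends $u$ to a unit.
\end{thm}

The class $v$ is an Euler class for the standard character of $S^1$.
Therefore, if $G\subset S^1$ is finite and $X$ is a $B$-module with a
compatible $G$-action, we have $X^{tG}\simeq X^{hG}[v^{-1}]$.

The third result applies because $B$ is connective and $\pi_*B$ is an
even, regular noetherian ring of finite Krull dimension.

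\begin{thm}[{\cite[2.15]{AMN}}]
  \label{thm:AMN}
  A $B$-module with compatible $S^1$-action whose underlying
  $B$-module is perfect lies in the thick subcategory of such objects
  generated by $B$.
\end{thm}

\begin{cor}
  \label{cor:perfect}
  Let $G\subset S^1$ be finite, and let $X$ be a perfect $B$-module
  with a compatible $G$-action. Then $X^{hG}$ is a perfect
  $B^{hS^1}$-module. For every $B$-module $S$ with compatible
  $S^1$-action, the map
  \[
    X^{hG}\otimes_{B^{hS^1}}S^{hS^1}\to(X\otimes_BS)^{hG}
  \]
  is an equivalence.
\end{cor}

\begin{proof}
  Let $X'$ be the coinduction of $X$ from $G$ to $S^1$. Since $S^1/G$
  is a finite complex, $X'$ is perfect over $B$, and $X'\otimes_BS$ is
  the coinduction of $X\otimes_BS$. The claims are therefore that
  $(X')^{hS^1}$ is perfect and that
  \[
    (X')^{hS^1}\otimes_{B^{hS^1}}S^{hS^1}\simeq(X'\otimes_BS)^{hS^1}.
  \]
  Both hold for $X'=B$, so they follow from Theorem~\ref{thm:AMN}.
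\end{proof}

\section{Iterating the Tate diagonal}
\label{sec:iterating}

In this section and the next, $A$ is an $\oO$-algebra, $M$ is a finite
bimodule, and
\[
  r=\dim_K\HH_*(A_K;M_K).
\]

Applying the Tate diagonal \cite[III.3.8]{NS} to subdivided cyclic bar
constructions gives $C_n$-equivariant maps
\[
  \THH(A;M^{(n)})\to\THH(A;M^{(pn)})^{tC_p}.
\]
These are the polygonic structure maps of Krause--McCandless--Nikolaus
\cite{KMN}. If we forget the $C_n$-action, we get the diagonal of
\cite[\S10]{Lawson} for the bimodule $M^{(n)}$. Because the Tate
diagonal is lax symmetric monoidal, the maps are equivariantly
semilinear over the cyclotomic Frobenius of $\THH(\oO)$.

\begin{defn}
  For $j\geq0$, let
  \[
    X_j=\THH(A;M^{(p^j)})\otimes_{\THH(\oO)}B
    \qquad\text{and}\qquad
    Y_j=X_j^{hC_{p^j}}.
  \]
\end{defn}

By Lemma~\ref{lem:finite} and Corollary~\ref{cor:perfect}, $X_j$ is
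perfect over $B$ and $Y_j$ is perfect over $B^{hS^1}$. In particular,
$X_j$ is bounded below.

\begin{prop}
  \label{prop:descent}
  For $j\geq1$, the $C_{p^{j-1}}$-equivariant map
  \[
    X_{j-1}\otimes_{B,\varphi}B^{tC_p}\to X_j^{tC_p}
  \]
  induced by the Tate diagonal is an equivalence.
\end{prop}

\begin{proof}
  Let $Q$ be the cofiber. The source is perfect over $B^{tC_p}$, and
  the target is $p$-complete by \cite[I.2.9]{NS}, so $Q$ is
  $p$-complete.

  Since $u$ lifts to $B^{hS^1}$, there is an $S^1$-equivariant
  equivalence $B/u\simeq\oO$. Consequently, base change along
  $B^{tC_p}\to\oO^{tC_p}$ is the same as taking the cofiber of
  $u=Ev^{-1}$, and it carries $X_j^{tC_p}$ to
  $(X_j\otimes_B\oO)^{tC_p}$. By \eqref{eq:basechange}, it carries our
  map to the equivalence of Theorem~\ref{thm:lawson} for the finite
  bimodule $M^{(p^{j-1})}$. Thus $E$ acts invertibly on $Q$.

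  Now $E^p\equiv\varphi(E)$ modulo $p$, so $E^p$ is divisible by $p$
  in $\pi_0B^{tC_p}$. It follows that $p$ acts invertibly on the
  $p$-complete spectrum $Q$, and $Q=0$.
\end{proof}

\begin{cor}
  \label{cor:recursion}
  For $j\geq1$, there is an equivalence of $B^{tS^1}$-modules
  \[
    Y_j[v^{-1}]\simeq Y_{j-1}\otimes_{B^{hS^1},\varphi}B^{tS^1}.
  \]
  In particular,
  $\pi_\bullet(Y_j[v^{-1}])\cong
  \pi_\bullet(Y_{j-1}[u^{-1}])\otimes_{\fS,\varphi}\fS$.
\end{cor}

\begin{proof}
  For a bounded below spectrum $X$ with a $C_{p^j}$-action, the
  natural map $X^{tC_{p^j}}\to(X^{tC_p})^{hC_{p^{j-1}}}$ is an
  equivalence \cite[II.4.1]{NS}. With Proposition~\ref{prop:descent},
  this gives
  \[
    Y_j[v^{-1}]\simeq X_j^{tC_{p^j}}\simeq
    (X_{j-1}\otimes_{B,\varphi}B^{tC_p})^{hC_{p^{j-1}}}.
  \]
  Now apply Corollary~\ref{cor:perfect} with $S=B^{tC_p}$. The
  statement about homotopy groups holds because $\varphi$ factors
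  through $\pi_*B^{hS^1}[u^{-1}]=\fS[u^{\pm1}]$, over which
  $\pi_*B^{tS^1}$ is flat.
\end{proof}

Let $E_j=\varphi^j(E)$. These are Eisenstein polynomials of different
degrees, so they generate different height one primes of $\fS$. Write
$K_j$ for the residue field of the localization $\fS_{(E_j)}$. Thus
$K_0=K$.

\begin{prop}
  \label{prop:generic}
  For $j\geq1$, there is an isomorphism of $\fS_{(E_j)}$-modules
  \[
    \pi_\bullet(Y_j[v^{-1}])_{(E_j)}\cong K_j^{\,r}.
  \]
\end{prop}

\begin{proof}
  Along with this, we prove that
  \begin{equation}
    \label{eq:induction}
    \pi_\bullet(Y_j[u^{-1}])_{(E_j)}\cong K_j^{\,r}
    \qquad\text{for }j\geq0.
  \end{equation}
  By Theorem~\ref{thm:LM}, the augmentation $C[1/p]\to K$ is an
  equivalence. The map $\THH(\oO)\to B$ factors through $C$, so
  \eqref{eq:basechange} gives
  \[
    X_0[1/p]\simeq\HH(A_K;M_K)\otimes_KB[1/p].
  \]
  We have $Y_0=X_0$, and $\fS$ acts on its homotopy groups through
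  $\fS/E=\oO$. This proves \eqref{eq:induction} for $j=0$.

  Suppose that \eqref{eq:induction} holds for $j-1$. The map $\varphi$
  induces a local map of discrete valuation rings
  $\fS_{(E_{j-1})}\to\fS_{(E_j)}$ which takes the uniformizer
  $E_{j-1}$ to the uniformizer $E_j$. Base change along it takes
  $K_{j-1}^{\,r}$ to $K_j^{\,r}$, so Corollary~\ref{cor:recursion}
  proves the proposition for $j$. Finally, $uv=E$ is a unit in
  $\fS_{(E_j)}$, so $u$ and $v$ both act invertibly on
  $(\pi_*Y_j)_{(E_j)}$. The proposition for $j$ is therefore
  equivalent to \eqref{eq:induction} for $j$.
\end{proof}

\begin{rmk}
  The last step is where we need mixed characteristic. Modulo $p$ all
  the $E_j$ are powers of $z$, so there is no point at which $E_j$
  vanishes while $u$ and $v$ are both invertible.
\end{rmk}

\section{Specialization}

We now pass from the prime $(E_j)$ to the closed point. The map
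$B\to\oO\to k$ is equivariant for the trivial action on $k$, and it
makes $k^{tS^1}$ into a $B^{tS^1}$-algebra with homotopy ring
$(\fS/(p,z))[v^{\pm1}]$.

\begin{lem}
  \label{lem:specialize}
  Let $Z$ be a perfect $B^{tS^1}$-module such that
  $(\pi_\bullet Z)_{(E_j)}\cong K_j^{\,r}$. Then
  \[
    \dim_k\pi_\bullet(Z\otimes_{B^{tS^1}}k^{tS^1})\geq2r.
  \]
\end{lem}

\begin{proof}
  Write $T=B^{tS^1}$, and let $e$ be the degree of $E_j$. The module
  $\pi_\bullet(Z/E_j)$ is finitely generated over $\fS/E_j^2$, and
  hence over $W$. By the long exact sequence, its localization at
  $(E_j)$ has length $2r$. It therefore has rank $2re$ over $W$. Its
  reduction modulo $p$ embeds in $\pi_\bullet(Z/(E_j,p))$, so the
  latter has length at least $2re$.

  If $U$ is a $T$-module with even homotopy groups, a map $T/p\to U$
  is determined up to homotopy by the image of $1$. Taking $U=T/p$
  shows that $E_j$ and $z^e$ induce homotopic self-maps of $T/p$.
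  Hence $Z/(E_j,p)$ has a filtration with $e$ quotients equivalent to
  $Z/(p,z)$, and $\pi_\bullet(Z/(p,z))$ has length at least $2r$.
  Taking $U=k^{tS^1}$ shows that the unit map extends to
  $T/(p,z)\to k^{tS^1}$. This is an isomorphism on homotopy groups, so
  $Z/(p,z)\simeq Z\otimes_Tk^{tS^1}$.
\end{proof}

\begin{thm}
  \label{thm:taterank}
  Let $A$ be any $\oO$-algebra, $M$ a finite bimodule, and $q=p^n$
  with $n\geq1$. Then
  \[
    \dim_k\pi_\bullet\left(\HH(A_k;M_k^{(q)})^{tC_q}\right)
    \ \geq\ 2\dim_K\HH_*(A_K;M_K).
  \]
\end{thm}

\begin{proof}
  Let $Z=Y_n[v^{-1}]$. Applying Corollary~\ref{cor:perfect} with $S=k$
  and then inverting $v$, we find
  \[
    Z\otimes_{B^{tS^1}}k^{tS^1}\simeq(X_n\otimes_Bk)^{tC_q}
    \simeq\HH(A_k;M_k^{(q)})^{tC_q}.
  \]
  Proposition~\ref{prop:generic} shows that $Z$ satisfies the
  hypothesis of Lemma~\ref{lem:specialize}.
\end{proof}

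\section{Truncated rings}
\label{sec:truncated}

We turn to the results about torsion. Their proofs depend on the
homotopy groups of $C$, so our first task is to produce $C$-modules
from an algebra that is defined only over $\oO_{L+1}$. For $L\geq1$,
put
\[
  C_L=C\otimes_{\oO}\oO_L,\qquad B_L=B\otimes_{\oO}\oO_L,\qquad
  C'_L=\THH(\oO_{L+1};\oO_L).
\]
Let $P_L=\mb S[z]/z^L$ be the suspension spectrum of the pointed monoid
$\{0,1,z,\dots,z^{L-1}\}$. Then $\oO_L=\oO\otimes_{\mb S[z]}P_L$, and
$B_L$ is the topological Hochschild homology of $\oO_L$ relative to
$P_L$. In particular, there are natural maps of commutative
$\oO_L$-algebras $C_L\to C'_L\to B_L$. The natural maps from $C'_L$ to
$\oO_L$ and to $\THH(k)$ both factor through $B_L$.

\begin{lem}
  \label{lem:retraction}
  There is a map of commutative $C_L$-algebras $C'_L\to C_L$ over
  $B_L$.
\end{lem}

\begin{proof}
  Since $p$ is nilpotent in $\oO_L$, the $p$-completions have no
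  effect here. The maps $C_L\to C'_L\to B_L$ are obtained from
  \[
    \THH(\mb S[z];P_L)\to\THH(P_{L+1};P_L)\to P_L
  \]
  by base change along $\THH(\mb S[z])\to\THH(\oO)$. As $\THH(\oO)$ is
  a $\mb Z$-algebra, it suffices to find the retraction after
  tensoring this sequence with $\mb Z$. Call the result
  $\Lambda\to\Lambda'\to\mb Z[z]/z^L$.

  These algebras have a nonnegative weight grading in which $z$ has
  weight $1$. The map $\mb S[z]\to P_{L+1}$ is an equivalence in
  weights at most $L$, and hence so is $\Lambda\to\Lambda'$. Moreover,
  $\pi_*\Lambda$ is free over $\mb Z[z]/z^L$ on $1$ and $dz$, so
  $\Lambda$ vanishes in weights greater than $L$. Discarding those
  weights is a localization of nonnegatively graded commutative
  algebras. It gives a retraction
  $\Lambda'\to\Lambda'_{\leq L}\simeq\Lambda$, through which the map
  to $\mb Z[z]/z^L$ factors.
\end{proof}

We will also allow $L=\infty$. In that case $\oO_L=\oO_{L+1}=\oO$, and
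$C'_L\to C_L$ denotes the completion map $\THH(\oO)\to C$.

\begin{defn}
  Let $\wt A$ be an $\oO_{L+1}$-algebra, and let $A$ be its reduction
  to $\oO_L$. For a module $M$ over $A^e=A\otimes_{\oO_L}A^{op}$, we
  define
  \[
    \tT(M)=\THH(\wt A;M)\otimes_{C'_L}C_L.
  \]
\end{defn}

Since the retraction is a map over $B_L$, the comparison of cyclic bar
constructions that proves \eqref{eq:basechange} gives natural
equivalences
\begin{equation}
  \label{eq:fibers}
  \tT(M)\otimes_{C_L}\oO_L\simeq\HH(A;M),\qquad
  \tT(M)\otimes_{C_L}\THH(k)\simeq\THH(A_k;M_k).
\end{equation}
The functor $\tT$ is $\oO_L$-linear and preserves colimits. By Morita
theory \cite[\S4.8.4]{HA}, we therefore have
\[
  \tT(M)\simeq M\otimes_{A^e}D,\qquad\text{where }D=\tT(A^e)
\]
is a module over $A^e\otimes_{\oO_L}C_L=A^e\otimes_{\oO}C$. By
\eqref{eq:fibers}, the $A^e$-module $D\otimes_C\oO$ is $A$. Applying
\eqref{eq:induced} to $A\otimes_{\oO_{L+1}}\wt A$ shows that the
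underlying $C$-module of $D$ is $A\otimes_{\oO}C$. In particular, $D$
is bounded below whenever $A$ is.

\section{Splitting up to isogeny}

The module $D$ is a deformation of the diagonal bimodule over $C$, and
it does not involve $M$. We will compare it with the trivial
deformation $D_0=A\otimes_{\oO}C$. For a module $F$ over
$A^e\otimes_{\oO}C$, write $\overline F=F\otimes_C\oO$. Let
\[
  \alpha=\prod_{j=1}^{\lfloor d/2\rfloor}j\delta
  \qquad\text{and}\qquad
  \beta=\prod_{j=1}^{\lceil d/2\rceil}j\delta,
\]
so that $N_d=\alpha\beta$.

\begin{lem}
  \label{lem:obstruction}
  Let $F$ and $F'$ be modules over $A^e\otimes_{\oO}C$, with $F'$
  bounded below. Suppose that
  $H=\Hom_{A^e}(\overline F,\overline{F'})$ has no homotopy in degrees
  less than $-d$, and let $\Phi$ be the fiber of the reduction map
  \[
    \Hom_{A^e\otimes_{\oO}C}(F,F')\to H.
  \]
  Then $\alpha$ annihilates $\pi_{-1}\Phi$, and $\beta$ annihilates
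  $\pi_0\Phi$.
\end{lem}

\begin{proof}
  Since $F'$ is bounded below, it is the limit of the tower
  $F'\otimes_C\tau_{\leq n}C$. The bottom term is $\overline{F'}$. By
  Theorem~\ref{thm:LM}, the other nonzero layers are
  $\Sigma^{2j-1}\overline{F'}\otimes_{\oO}\oO/j\delta$ for $j\geq1$,
  with $C$ acting through its augmentation. Mapping out of $F$
  presents $\Phi$ as the limit of a tower with layers
  \[
    \Sigma^{2j-1}H\otimes_{\oO}\oO/j\delta,\qquad j\geq1.
  \]
  The homotopy groups of the $j$-th layer are annihilated by $j\delta$
  and vanish in degrees less than $2j-1-d$. In particular, the tower
  stabilizes in each degree. Only the layers with
  $j\leq\lfloor d/2\rfloor$ contribute to $\pi_{-1}$, and only those
  with $j\leq\lceil d/2\rceil$ contribute to $\pi_0$.
\end{proof}

\begin{thm}
  \label{thm:generalisogeny}
  Let $1\leq L\leq\infty$. Suppose that $A$ is bounded below and that
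  $\HH^i(A)=0$ for $i>d$. Then there are natural maps of $C_L$-modules
  \[
    \HH(A;M)\otimes_{\oO_L}C_L\to\tT(M)\to\HH(A;M)\otimes_{\oO_L}C_L
  \]
  whose composite is multiplication by $N_d$.
\end{thm}

The case $L=\infty$ is Theorem~\ref{thm:isogeny}.

\begin{proof}
  First apply Lemma~\ref{lem:obstruction} with $F=D$ and $F'=D_0$, so
  that $H=\Hom_{A^e}(A,A)$. The obstruction to lifting the identity of
  $A$ lies in $\pi_{-1}\Phi$. Hence $\alpha\cdot\mathrm{id}_A$ lifts
  to a map $f\co D\to D_0$.

  Let $g\co D_0\to Q$ be the cofiber of $f$. Then $Q$ is bounded
  below, $\overline Q\simeq A/\alpha$, and
  $\Hom_{A^e}(A,A/\alpha)\simeq H/\alpha$ has no homotopy in degrees
  less than $-d$. We can therefore apply the lemma again, with $F=D_0$
  and $F'=Q$. The reduction of $\alpha g$ is null, so $\alpha g$ comes
  from $\pi_0\Phi$. It follows that $\beta\alpha g=0$.

  This says that multiplication by $N_d$ on $D_0$ lifts through $f$ to
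  a map $s\co D_0\to D$. Applying $M\otimes_{A^e}(-)$ to $s$ and $f$
  gives the required maps.
\end{proof}

\begin{rmk}
  If $\alpha$ is a unit, then $\overline Q=0$. As $Q$ is bounded
  below, $f$ is then an equivalence. For $L=1$ this shows that
  $\THH_*(A;M)$ is free over $k[u]$ for every $M$, which is the
  hypothesis of \cite[Theorem 1.2]{Lawson}.
\end{rmk}

When $N_d$ is not a unit, the composite in
Theorem~\ref{thm:generalisogeny} becomes zero over $k$. We extract
information about the special fiber by counting generators instead.

\begin{lem}
  \label{lem:generators}
  Let $L$ be finite, and let $Y$ be a complex of $\oO_L$-modules with
  $\dim_k\pi_i(Y\otimes_{\oO_L}k)=n<\infty$. Then $\pi_iY$ is
  generated by $n$ elements.
\end{lem}

\begin{proof}
  Represent $Y$ by a K-flat complex $U$ of free modules. Split each
  $U_j\otimes k$ into the boundaries, a complement to the boundaries
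  in the cycles, and a complement to the cycles. Lift bases of the
  last two summands to obtain maps from free modules $U'_j$ and
  $U''_j$ to $U_j$. The map
  \[
    U''_{j+1}\oplus U'_j\oplus U''_j\to U_j,
  \]
  given by the differential on the first summand, is an isomorphism
  modulo the nilpotent ideal $(\varpi)$. It is therefore an
  isomorphism. The modules $U''_j$ and their boundaries span an
  acyclic subcomplex, and the quotient has $U'_i\cong\oO_L^n$ in
  degree $i$. Hence $\pi_iY$ is a subquotient of $\oO^n$. Since $\oO$
  is a principal ideal domain, any such subquotient is generated by
  $n$ elements.
\end{proof}

\section{Hochschild homology and Smith inequalities}

It remains to deduce the inequalities stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
  The noetherian local domain $(R/\mathfrak p_0)_{\mathfrak p}$ is
  dominated by a discrete valuation ring \cite[II.7.1.7]{EGA}. That
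  ring is in turn dominated by a complete discrete valuation ring
  $\oO$ with perfect residue field
  \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. Neither side of the
  inequality changes under field extension, so we may assume that
  $R=\oO$.

  By Lemma~\ref{lem:finite}, $M$ is finite. The case $q=1$ is then
  semicontinuity for the perfect complex $\HH(A;M)$. For $q>1$,
  Lemma~\ref{lem:tatebound} and Theorem~\ref{thm:taterank} give
  \[
    2\dim_k\HH_*(A_k;M_k^{(q)})
    \geq\dim_k\pi_\bullet\left(\HH(A_k;M_k^{(q)})^{tC_q}\right)
    \geq2\dim_K\HH_*(A_K;M_K).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
  The bimodule $M_k$ is finite. Let
  \[
    \rho=\dim_k\pi_\bullet\left(\THH(A_k;M_k)[u^{-1}]\right).
  \]
  By Theorem~\ref{thm:lawson}, every homotopy group of
  $\HH(A_k;M_k^{(p)})^{tC_p}$ has dimension $\rho$. In view of
  Lemma~\ref{lem:tatebound}, it suffices to show that
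  $\varpi^{L-1}\HH_*(A;M)$ is generated by $\rho$ elements.

  Choose a lift of $A$ to $\oO_{L+1}$, and put
  $Y=\tT(M)\otimes_{C_L}B_L[u^{-1}]$. By \eqref{eq:fibers},
  \[
    Y\otimes_{\oO_L}k\simeq\THH(A_k;M_k)[u^{-1}].
  \]
  Lemma~\ref{lem:generators}, applied in degrees $0$ and $1$, shows
  that $\pi_\bullet Y$ is generated by $\rho$ elements.

  The algebra $A$ is bounded below because it is proper. Base change
  the maps of Theorem~\ref{thm:generalisogeny} to $B_L[u^{-1}]$, whose
  homotopy ring is $\oO_L[u^{\pm1}]$, and apply $\pi_\bullet$. We
  obtain $\oO_L$-linear maps
  \[
    \HH_*(A;M)\to\pi_\bullet Y\to\HH_*(A;M)
  \]
  whose composite is $N_d$. Since $N_d$ divides $\varpi^{L-1}$, the
  module $\varpi^{L-1}\HH_*(A;M)$ lies in the image of the second map.
  It is thus a subquotient of $\oO^\rho$, and is generated by $\rho$
  elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integers}]
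  Take $\oO=\mb Z_p$ and $\delta=1$, and let $p^L$ be the least power
  of $p$ that does not divide $N_d$. Because $A$ is smooth, the
  Hochschild cochain complex of $A\otimes\mb Z/p^L$ is the derived
  reduction of that of $A$, so it has no cohomology above degree $d$.
  Theorem~\ref{thm:torsion} therefore applies to the reductions of $A$
  and $M$. In the homology of $\HH(A;M)\otimes\mb Z/p^L$, each summand
  $\mb Z$ of $\HH_*(A;M)$ produces one copy of $\mb Z/p^L$, and each
  summand $\mb Z/p^e$ with $e\geq L$ produces two.
\end{proof}

\begin{exam}
  Let $X$ be a smooth and proper scheme over $\oO$, of any dimension.
  Its perfect complexes are the perfect modules over a smooth and
  proper algebra $A$ \cite[\S3]{TV}. Bimodules which are perfect over
  $\oO$ correspond to perfect kernels on $X\times X$, tensor product
  corresponds to convolution, and Hochschild homology is the
  cohomology of the derived restriction to the diagonal. Thus
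  Theorem~\ref{thm:rank} applies to the iterates of every such
  Fourier--Mukai transform.

  For the kernel $\Delta_*\mathcal E$ attached to a perfect complex
  $\mathcal E$ on $X$, we can use the Hochschild--Kostant--Rosenberg
  filtration, which splits over $K$. The result is that
  \[
    \sum_{i,j}\dim_kH^i(X_k,\Omega^j\otimes\mathcal E^{\otimes q})
    \ \geq\ \sum_{i,j}\dim_KH^i(X_K,\Omega^j\otimes\mathcal E)
  \]
  for every power $q$ of $p$.
\end{exam}

\end{document}
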